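\documentclass[onecolumn,tightenlines,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\st}{{\rm st}}

\begin{document}

\title{Exact Results and Sharp Bounds for Three-Flavor Neutrino Oscillations in Supernova Shock Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The survival probability $P_s$ of supernova electron neutrinos depends strongly on the width of the shock fronts that they cross. This dependence is usually obtained by numerical integration or from two-flavor formulas. We treat it analytically for any number of active flavors, without separating the high and low resonances. For a front of hyperbolic tangent shape and arbitrary width, we find all transition amplitudes in closed form. The transition probabilities are those of a density step, with each eigenvalue difference replaced by a hyperbolic sine. For a monotonic front of arbitrary shape, we prove that the probability of leaving any matter eigenstate is largest for the step. In the normal mass ordering this gives the exact range of $P_s$ for a falling front, for both neutrinos and antineutrinos. For a star with several fronts on a sloping background, such as a reverse and a forward shock, we give $P_s$ with its interference phases and an explicit error bound.
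\end{abstract}

\maketitle

\section{Introduction}

Neutrinos leaving a supernova change flavor through the Mikheyev-Smirnov-Wolfenstein effect \cite{MSW}, at a high (H) and a low (L) resonance \cite{Dighe}. A few seconds after bounce the shock wave reaches the resonance region and makes the propagation nonadiabatic \cite{Schirato}. A reverse shock may follow \cite{Tomas}, and the amplitudes produced at different fronts interfere \cite{Dasgupta}. The standard analytic description is that of Fogli {\it et al.} \cite{Fogli}. It splits the problem into two-flavor subsystems and treats the front as a step.

Xu {\it et al.} \cite{Xu} integrated the two-flavor equation through simulated profiles of 8.8, 10.8 and 18$M_\odot$ stars. They obtained the survival probability $P_s$ of $\nu_e\to\nu_e$ and the conversion probability $P_c$ of $\nu_x\to\nu_e$, and found $P_s\simeq0.02$ at most times and energies in the two models with shocks. Results of this kind depend on the width of the fronts, which a hydrodynamic code spreads over several zones. Lund and Kneller therefore steepened their fronts by hand \cite{Lund}. Recently de Lima and Martins Bailer \cite{deLima} replaced simulated fronts by narrow hyperbolic tangents and found that the averaged crossing probability rises by 0.44 to 0.76. Bustamante \cite{Bustamante} also found a large difference between narrow and wide fronts. These three-flavor results are numerical. They give no formula for the dependence on the width, and they do not decide whether some other shape could convert more than a step.

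Several related problems have been solved exactly. The two-level problem with a hyperbolic tangent profile was solved by Demkov and Kunike \cite{DK} and, for neutrinos, by N\"otzold \cite{Notzold}. The other standard two-flavor formulas are limits of this one \cite{Friedland}. With more levels, solutions are known for linear \cite{DO} and exponential \cite{Torrente,Osland,Ostrovsky} profiles, neither of which joins two finite densities. Kato, Nakamura and Lakshmanan \cite{KNL} reduced a special multilevel hyperbolic tangent model to a standard differential system, but did not compute its probabilities.

In this work we solve the hyperbolic tangent front for any number of flavors, and we prove that the step is extremal among all monotonic fronts. To our knowledge both results are new for three or more flavors. We then carry them over to a whole star with a controlled error. No simulation data or numerical integrations are used.

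The paper is organized as follows. Section II sets up the evolution equation. Section III defines three shock models: a hyperbolic tangent front, a general monotonic front, and a star with several fronts. Section IV derives the probabilities in each model. Section V compares them with Ref.~\cite{Xu} and states their limitations.

\section{Flavor evolution in matter}

We consider $N\ge2$ active flavors propagating coherently through a static profile. Neutrino self-interactions and the small $\mu\tau$ potential are neglected. The evolution equation is
\begin{equation}
i\frac{d\psi}{dx}=H(V(x))\,\psi,\qquad H(V)=H_0+V|e\rangle\langle e|,\qquad V=\sqrt2G_FN_e .
\label{evol}
\end{equation}
The eigenvalues $\omega_1<\dots<\omega_N$ of $H_0$ are the values of $m^2/2E$ in increasing order. We choose the phases of the mass eigenstates so that $|e\rangle$ has components $\sqrt{q_j}>0$, with $\sum_jq_j=1$. Then $H$ is real and symmetric.

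For antineutrinos the sign of $V$ is reversed. Complex conjugation brings their equation back to the form (\ref{evol}), with $H_0$ replaced by $-H_0$. For $N=3$, Eq.~(\ref{evol}) thus covers all four cases, with $(q_1,q_2,q_3)$ given by
\begin{equation}
\begin{array}{l|cc}
&\nu&\bar\nu\\ \hline
\text{normal ordering}&(|U_{e1}|^2,|U_{e2}|^2,|U_{e3}|^2)&(|U_{e3}|^2,|U_{e2}|^2,|U_{e1}|^2)\\
\text{inverted ordering}&(|U_{e3}|^2,|U_{e1}|^2,|U_{e2}|^2)&(|U_{e2}|^2,|U_{e1}|^2,|U_{e3}|^2)
\end{array}
\label{table}
\end{equation}
where $|U_{e1}|^2\simeq0.68$, $|U_{e2}|^2\simeq0.30$ and $|U_{e3}|^2\simeq0.022$.

The matter term has rank one, so the characteristic polynomial is linear in $V$:
\begin{equation}
\chi_V(\lambda)=\det(\lambda-H)=\chi_0(\lambda)-Vr(\lambda),\qquad
r(\lambda)=\sum_jq_j\prod_{k\ne j}(\lambda-\omega_k).
\label{chi}
\end{equation}
For every $V$, the polynomial $r$ is the $ee$ element of the adjugate matrix ${\rm adj}(\lambda-H)$. It has one zero $\xi_k$ in each interval $(\omega_k,\omega_{k+1})$. Set $\xi_0=-\infty$ and $\xi_N=+\infty$. For $V\ne0$ the eigenvalue equation reads $\sum_jq_j/(\lambda-\omega_j)=1/V$, so $H(V)$ has exactly one eigenvalue $\lambda_j(V)$ in each interval $(\xi_{j-1},\xi_j)$.

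No eigenvector of $H$ is orthogonal to $|e\rangle$, since it would then be an eigenvector of $H_0$. We take the normalized eigenvectors $|j;V\rangle$ real, with $u_j(V)=\langle e|j;V\rangle>0$. First-order perturbation theory and Eq.~(\ref{chi}) give
\begin{equation}
u_j^2=\frac{d\lambda_j}{dV}=\frac{r(\lambda_j)}{\chi_V'(\lambda_j)} .
\label{uj}
\end{equation}
This is a case of the eigenvector-eigenvalue identity reviewed in Ref.~\cite{DPTZ}.

Let $T$ be the evolution matrix from the matter eigenstates at the production point $x_{\rm in}$ to the mass eigenstates at the surface $x_{\rm out}$, where $V=0$. The mass eigenstates reach the Earth incoherently, so
\begin{equation}
P_s=\sum_jq_j\,|(Tu^{\rm in})_j|^2,\qquad u_j^{\rm in}=u_j(V(x_{\rm in})).
\label{Ps}
\end{equation}
The distance $\epsilon_0$ between $u^{\rm in}$ and $(0,\dots,0,1)$ is $O(1/V(x_{\rm in}))$. A $\nu_e$ produced at high density therefore starts in the highest level.

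Let $P_c$ be the sum of $P(\nu_\alpha\to\nu_e)$ over $\alpha\ne e$. As is well known, unitarity gives
\begin{equation}
P_s+P_c=1
\label{unit}
\end{equation}
for every profile, with or without averaging over the final phases. It is enough to compute $P_s$.

\section{The density profiles of three shock models}

\subsection{The hyperbolic tangent front}

An isolated front joins two constant potentials $V_-$ and $V_+$:
\begin{equation}
V(x)=V_-+\delta\,f(x),\qquad \delta=V_+-V_-\ne0,\qquad f(-\infty)=0,\quad f(+\infty)=1 .
\label{front}
\end{equation}
For an outgoing neutrino, $\delta<0$ at a forward shock and $\delta>0$ at a reverse shock. In the first model
\begin{equation}
f(x)=\frac12\left(1+\tanh\frac{x}{2w}\right),\qquad w>0 .
\label{tanh}
\end{equation}
This is the shape used in Ref.~\cite{deLima}, whose width parameter equals $2w$.

The following notation applies to any shape. Let $A=H(V_-)$ and $B=H(V_+)$. Their eigenvalues are $a_k$ and $b_k$, their eigenvectors are $|a_k\rangle$ and $|b_k\rangle$, and their characteristic polynomials are $\chi_A$ and $\chi_B$. Write $u_k^\pm=u_k(V_\pm)$. We call the closed interval $I_k$ between $a_k$ and $b_k$ the $k$th band. The difference $b_k-a_k$ has the sign of $\delta$. Since $I_k\subset(\xi_{k-1},\xi_k)$, the bands are disjoint, however strong the shock is.

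The amplitudes $S_{jn}$ and the probabilities $P_{jn}=|S_{jn}|^2$ are defined by the solution with
\begin{equation}
\psi\simeq e^{-ia_nx}|a_n\rangle\quad(x\to-\infty),\qquad
\psi\simeq\sum_jS_{jn}e^{-ib_jx}|b_j\rangle\quad(x\to+\infty).
\label{Sdef}
\end{equation}
For a step at $x=0$ the amplitude is the overlap $\langle b_j|a_n\rangle$. Taking the matrix element of $B-A=\delta|e\rangle\langle e|$, and using Eq.~(\ref{uj}) with $\delta\,r=\chi_A-\chi_B$, we get
\begin{equation}
S^\st_{jn}=\frac{\delta\,u_j^+u_n^-}{b_j-a_n},\qquad
\delta\,(u_j^+)^2=\frac{\chi_A(b_j)}{\chi_B'(b_j)},\qquad
\delta\,(u_n^-)^2=-\frac{\chi_B(a_n)}{\chi_A'(a_n)} .
\label{Sst}
\end{equation}
These are classical formulas for a rank-one perturbation. They give
\begin{equation}
P^\st_{jn}=\prod_{k\ne n}\frac{b_j-a_k}{a_n-a_k}\;\prod_{k\ne j}\frac{a_n-b_k}{b_j-b_k}.
\label{Pst}
\end{equation}

\subsection{The general monotonic front}

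The shape of a numerically broadened shock, or of a contact layer, is usually not known. In the second model $f$ is any nondecreasing function from 0 to 1 with finite moments
\begin{equation}
\ell_1=\int|x|\,df(x),\qquad \ell_2=\int x^2\,df(x).
\end{equation}
Jumps and plateaus are allowed. Then $V-V_\pm$ is integrable at $\pm\infty$, so $S$ is well defined and unitary. For the shape (\ref{tanh}), $\ell_1=2w\ln2$ and $\ell_2=\pi^2w^2/3$.

\subsection{The star with several fronts}

In the third model $V$ is continuous, and $[x_{\rm in},x_{\rm out}]$ is divided into consecutive cells. In each cell $J=[y_-,y_+]$,
\begin{equation}
V(x)=W(x)+\delta\,f(x-x_c),\qquad x_c\in J .
\label{cell}
\end{equation}
The background $W$ is twice continuously differentiable, and $f$ is a continuously differentiable monotonic shape as above. The functions and parameters vary from cell to cell, and a cell without a front has $\delta=0$. The whole profile need not be monotonic.

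Let $x_1<\dots<x_M$ be the centers $x_c$ of the fronts. To each front we associate the isolated front obtained by freezing its background,
\begin{equation}
V_c(x)=W(x_c)+\delta\,f(x-x_c),\qquad -\infty<x<\infty .
\end{equation}
Its amplitude matrix, with the origin at $x_c=x_m$, is denoted by $S^{(m)}$. A forward shock alone, as in the 18$M_\odot$ model of Ref.~\cite{Xu}, corresponds to $M=1$. A reverse and a forward shock, as in the 10.8$M_\odot$ model, correspond to $M=2$, and a contact layer adds a third front.

\section{The probabilities in the three shock models}

\subsection{The hyperbolic tangent front}

Write $G(y)=\Gamma(1+iwy)$ and $\sh(y)=\sinh(\pi wy)$.

\medskip\noindent{\bf Result 1.} {\it For the front (\ref{tanh}), with any $N$, $V_\pm$ and $w$,}
\begin{align}
S_{jn}&=S^\st_{jn}\prod_{k\ne n}\frac{G(a_k-a_n)}{G(a_k-b_j)}\;\prod_{k\ne j}\frac{G(b_k-b_j)}{G(b_k-a_n)},\label{S}\\
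P_{jn}&=\prod_{k\ne n}\frac{\sh(b_j-a_k)}{\sh(a_n-a_k)}\;\prod_{k\ne j}\frac{\sh(a_n-b_k)}{\sh(b_j-b_k)} .\label{P}
\end{align}

\noindent{\it Proof.} We reduce the system to one generalized hypergeometric equation, as Ref.~\cite{Osland} did for the exponential profile. Put $z=e^{x/w}$, so that $f=z/(1+z)$. Let $L=i\,d/dx$ and $\phi=\langle e|\psi\rangle$. Equation (\ref{evol}) reads $(L-A)\psi=\delta f\phi\,|e\rangle$. Applying the constant-coefficient operator $\langle e|\,{\rm adj}(L-A)$ gives
\begin{equation}
\chi_A(L)\phi=\delta\,r(L)(f\phi)=[\chi_A(L)-\chi_B(L)](f\phi).
\end{equation}
With $\phi=(1+z)h$ we have $f\phi=zh$, and hence
\begin{equation}
\chi_A(L)\,h+\chi_B(L)(zh)=0 .
\label{hyp}
\end{equation}

In the variable $z$, the system (\ref{evol}) has a regular singular point at $z=0$. Its exponents $-iwa_k$ do not differ by integers. The solution (\ref{Sdef}) is therefore a Frobenius series, and
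\begin{equation}
h=u_n^-z^{-iwa_n}\sum_{l\ge0}\gamma_lz^l,\qquad\gamma_0=1 .
\end{equation}
The operator $L$ multiplies $z^{l-iwa_n}$ by $a_n+il/w$. Equation (\ref{hyp}) thus gives
\begin{equation}
\frac{\gamma_l}{\gamma_{l-1}}=-\prod_{k=1}^N\frac{l+iw(b_k-a_n)}{l+iw(a_k-a_n)} .
\end{equation}
The series is ${}_NF_{N-1}(\alpha;\beta;-z)$, with upper parameters $\alpha_k=1+iw(b_k-a_n)$ for all $k$, and lower parameters $\beta_k=1+iw(a_k-a_n)$ for $k\ne n$. This identification extends to all $z>0$ by analytic continuation.

We now use the connection formula of Ref.~\cite{DLMF}. If no two $\alpha_k$ differ by an integer, as is the case here, then for $z\to+\infty$
\begin{equation}
{}_NF_{N-1}(\alpha;\beta;-z)=\sum_jC_j\,z^{-\alpha_j}\left[1+O(1/z)\right],\qquad
C_j=\prod_{k\ne j}\frac{\Gamma(\alpha_k-\alpha_j)}{\Gamma(\alpha_k)}\prod_{k\ne n}\frac{\Gamma(\beta_k)}{\Gamma(\beta_k-\alpha_j)} .
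\end{equation}
It follows that $\phi\simeq u_n^-\sum_jC_je^{-ib_jx}$. The $b_j$ are distinct, so comparison with Eq.~(\ref{Sdef}) gives $u_j^+S_{jn}=u_n^-C_j$. Using $\Gamma(iwy)=G(y)/(iwy)$,
\begin{equation}
C_j=\frac{\prod_{k\ne n}(a_k-b_j)}{\prod_{k\ne j}(b_k-b_j)}\;
\prod_{k\ne n}\frac{G(a_k-a_n)}{G(a_k-b_j)}\prod_{k\ne j}\frac{G(b_k-b_j)}{G(b_k-a_n)} .
\end{equation}
By Eq.~(\ref{Sst}), the first fraction equals $\delta(u_j^+)^2/(b_j-a_n)=u_j^+S^\st_{jn}/u_n^-$. This proves Eq.~(\ref{S}). Equation (\ref{P}) follows from Eq.~(\ref{Pst}) and $|G(y)|^2=\pi wy/\sh(y)$. \hfill$\square$

\medskip
Known formulas provide checks. For $w\to0$ we recover the step. For $N=2$ we recover the result of Refs.~\cite{DK,Notzold}. If in addition $V_+=0$ and $V_-\to\infty$, then $P_{12}\to(e^{2\pi wk_Hq_1}-1)/(e^{2\pi wk_H}-1)$ with $k_H=\omega_2-\omega_1$. This is the double exponential formula used in Ref.~\cite{Fogli}.

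The probability of staying in a level factorizes exactly. Let $d_k$ be the length of $I_k$, and let $g_{kn}>0$ be the distance between $I_k$ and $I_n$. The identity
\begin{equation}
\sh(b_n-a_k)\sh(a_n-b_k)=\sh(a_n-a_k)\sh(b_n-b_k)-\sh(b_k-a_k)\sh(b_n-a_n)
\end{equation}
turns Eq.~(\ref{P}) with $j=n$ into
\begin{equation}
P_{nn}=\prod_{k\ne n}(1-p_{kn}),\qquad
p_{kn}=\frac{\sh(d_k)}{\sh(d_k+g_{kn})}\,\frac{\sh(d_n)}{\sh(d_n+g_{kn})}\le e^{-2\pi wg_{kn}} .
\label{fact}
\end{equation}
Each $p_{kn}$ has the two-level form, evaluated with the exact $N$-flavor eigenvalues. The formula holds even if one front spans both resonances.

For $0<y<y'$, the ratio $\sh(y)/\sh(y')$ decreases strictly with $w$, because $t\coth t$ increases for $t>0$. Hence $P_{nn}$ rises strictly from $P^\st_{nn}$ to 1 as the front is broadened.

Now take $N=3$. If the rest of the star is adiabatic, Eq.~(\ref{Ps}) becomes
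\begin{equation}
P_s=\sum_jq_jP_{j3}=q_3+(q_2-q_3)(1-P_{33})+(q_1-q_2)P_{13}.
\label{Ps1}
\end{equation}
We use this as the definition of $P_s$ for an isolated front, and write $P_s^\st$ for its value at a step. The correction in a star is bounded in Result 3. Here $P_{33}=(1-p_{13})(1-p_{23})$ and
\begin{equation}
P_{13}=\frac{\sh(a_1-b_1)}{\sh(b_2-b_1)}\,\frac{\sh(a_2-b_1)}{\sh(b_3-b_1)}\,
\frac{\sh(a_3-b_2)}{\sh(a_3-a_1)}\,\frac{\sh(a_3-b_3)}{\sh(a_3-a_2)} .
\label{P13}
\end{equation}
At a falling front, $b_1<a_1<b_2<a_2<b_3<a_3$, so all four ratios decrease with $w$. In the normal ordering, $q_2-q_3$ and $q_1-q_2$ are both positive for neutrinos and both negative for antineutrinos. For a falling front in this ordering, $P_s$ therefore moves strictly monotonically from $P_s^\st$ to $q_3$ as $w$ goes from 0 to $\infty$.

\subsection{The general monotonic front}

For two flavors it is elementary that no monotonic front converts more than a step. The eigenvectors rotate in a fixed plane, and the angle by which the state lags behind them cannot exceed their total rotation. Geometric bounds of this type extend to any number of levels (see, e.g., Ref.~\cite{Hatomura}). For $N\ge3$, however, the eigenvector does not move in a plane. Its path is longer than the angle between its end points, so the path length does not give the step value. We use instead the monotonicity of the resolvent, an idea that goes back to L\"owner \cite{Loewner}.

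\medskip\noindent{\bf Result 2.} {\it For any monotonic front, any $N$ and any initial level $n$, there are numbers $\mu_k\in I_k$, one for each $k\ne n$, such that for all $j$
\begin{equation}
P_{jn}=\prod_{k\ne n}\frac{b_j-\mu_k}{a_n-\mu_k}\;\prod_{k\ne j}\frac{a_n-b_k}{b_j-b_k} .
\label{rep}
\end{equation}
Moreover,}
\begin{equation}
P_{nn}\ge P^\st_{nn}.
\label{ext}
\end{equation}
The choice $\mu_k=a_k$ gives the step, and $\mu_k=b_k$ gives adiabatic propagation. The shape of the front can only move each $\mu_k$ between these two values.

\medskip\noindent{\it Proof.} Suppose first that $f$ is continuously differentiable. Take a real $\mu$ outside all the bands. Then $R(x)=[\mu-H(V(x))]^{-1}$ exists for all $x$, is Hermitian, and commutes with $H(V(x))$. Also $R'=V'R|e\rangle\langle e|R$. Equation (\ref{evol}) therefore gives
\begin{equation}
\frac{d}{dx}\langle\psi|R|\psi\rangle=\delta\,f'(x)\,|\langle e|R|\psi\rangle|^2 .
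\end{equation}
Integrating along the solution (\ref{Sdef}), we obtain
\begin{equation}
\delta\,F(\mu)\ge0,\qquad F(\mu)=\sum_j\frac{P_{jn}}{\mu-b_j}-\frac1{\mu-a_n}.
\label{sum}
\end{equation}
A general monotonic $f$ is approximated in $L^1$ by its convolutions with narrow, smooth, nonnegative kernels. By Duhamel's formula, two potentials $V$ and $\tilde V$ with the same limits satisfy $\|S-\tilde S\|\le\int|V-\tilde V|\,dx$. Hence Eq.~(\ref{sum}) holds for every monotonic front.

Since $\sum_jP_{jn}=1$, we have $F=O(\mu^{-2})$ at infinity. Thus
\begin{equation}
Q(\mu)=(\mu-a_n)\,\chi_B(\mu)\,F(\mu)
\end{equation}
is a polynomial of degree at most $N-1$. The residues of $F$ give
\begin{equation}
Q(a_n)=-\chi_B(a_n)\ne0,\qquad Q(b_j)=(b_j-a_n)\,\chi_B'(b_j)\,P_{jn}.
\label{Qval}
\end{equation}

Fix $k\ne n$. The polynomial $\Pi_k(\mu)=(\mu-a_n)\prod_{j\ne k}(\mu-b_j)$ has no zero in $I_k$, because the bands are disjoint. At the two ends of the band,
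\begin{equation}
Q(b_k)=\Pi_k(b_k)\,P_{kn},\qquad Q(a_k)=\Pi_k(a_k)\,(a_k-b_k)F(a_k).
\end{equation}
Letting $\mu\to a_k$ from outside the band in Eq.~(\ref{sum}) gives $\delta F(a_k)\ge0$. Since $a_k-b_k$ has the sign of $-\delta$, it follows that $Q(a_k)Q(b_k)\le0$. So $Q$ has a zero $\mu_k$ in $I_k$.

These $N-1$ zeros are distinct. Together with $Q(a_n)$ they determine $Q$:
\begin{equation}
Q(\mu)=-\chi_B(a_n)\prod_{k\ne n}\frac{\mu-\mu_k}{a_n-\mu_k}.
\end{equation}
Setting $\mu=b_j$ and using Eq.~(\ref{Qval}) proves Eq.~(\ref{rep}). In particular,
\begin{equation}
P_{nn}=\prod_{k\ne n}\frac{(b_n-\mu_k)(a_n-b_k)}{(a_n-\mu_k)(b_n-b_k)} .
\end{equation}
The $k$th factor is a fractional linear function of $\mu_k$ with no pole in $I_k$, so it is monotonic there. It equals 1 at $\mu_k=b_k$. At $\mu_k=a_k$ it equals $1-d_kd_n/[(d_k+g_{kn})(d_n+g_{kn})]$, which lies between 0 and 1. The product is therefore smallest when $\mu_k=a_k$ for all $k$. This proves Eq.~(\ref{ext}). \hfill$\square$

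\medskip
To bound $P_s$ we also need $P_{13}$. For $N=3$, Eq.~(\ref{rep}) gives
\begin{equation}
P_{13}=\frac{(a_3-b_2)(a_3-b_3)}{(b_2-b_1)(b_3-b_1)}\;\frac{\mu_1-b_1}{a_3-\mu_1}\;\frac{\mu_2-b_1}{a_3-\mu_2}.
\end{equation}
At a falling front $b_1\le\mu_k\le a_k<a_3$, so all factors are nonnegative and the last two increase with $\mu_k$. Hence $P_{13}\le P^\st_{13}$. Inserting this and Eq.~(\ref{ext}) into Eq.~(\ref{Ps1}), we find for every falling front in the normal ordering
\begin{equation}
|U_{e3}|^2\le P_s\le P_s^\st\quad(\nu),\qquad\qquad
P_s^\st\le P_s\le|U_{e1}|^2\quad(\bar\nu).
\label{range}
\end{equation}
These intervals cannot be narrowed. By the previous subsection, each interior value is taken by exactly one hyperbolic tangent front.

In the inverted ordering $q_2>q_3$ and $q_2>q_1$. The same two inequalities then give, for neutrinos and antineutrinos at a falling front,
\begin{equation}
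q_3-(q_2-q_1)P^\st_{13}\le P_s\le P_s^\st+(q_2-q_1)P^\st_{13}.
\label{rangeIO}
\end{equation}
Wide and narrow fronts approach $q_3$ and $P_s^\st$, so each end of this interval is within $(q_2-q_1)P^\st_{13}$ of the best possible.

Result 2 also applies to a whole star whose electron density decreases monotonically. For $V_+=0$ and $V_-\to\infty$ we have $P^\st_{j3}\to q_j$. In the normal ordering and in the limit of high production density, it follows at every energy that
\begin{equation}
P_s(\nu)\le\sum_j|U_{ej}|^4\le P_s(\bar\nu),\qquad \sum_j|U_{ej}|^4\simeq0.55 .
\end{equation}

\subsection{The star with several fronts}

Multiplying the matrices of separate crossings is standard practice \cite{Fogli,Dasgupta}. Here we supply the phases appropriate to fronts of finite width, and we bound the error by the integration by parts used in the adiabatic theorem \cite{Kato}.

Let $\Lambda(V)={\rm diag}(\lambda_1,\dots,\lambda_N)$. For the $m$th front, with frozen potential $V_c$ and limits $V_\pm$, define
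\begin{equation}
\eta_m^-=\int_{-\infty}^{x_m}[\Lambda(V_c)-\Lambda(V_-)]\,dx,\qquad
\eta_m^+=\int_{x_m}^{\infty}[\Lambda(V_c)-\Lambda(V_+)]\,dx .
\end{equation}
With $x_0=x_{\rm in}$, $x_{M+1}=x_{\rm out}$ and $\eta_0^+=\eta_{M+1}^-=0$, put
\begin{equation}
D_m=\exp\left[-i\int_{x_m}^{x_{m+1}}\Lambda(V)\,dx+i\eta_m^++i\eta_{m+1}^-\right],\qquad
\tilde T=D_MS^{(M)}D_{M-1}\cdots D_1S^{(1)}D_0 .
\label{prod}
\end{equation}

To state the error, we introduce matrices $K(V)$ and $Y(V)$ with zero diagonal and
\begin{equation}
K_{jk}=\frac{u_ju_k}{\lambda_k-\lambda_j},\qquad Y_{jk}=\frac{u_ju_k}{(\lambda_k-\lambda_j)^2}\qquad(j\ne k).
\end{equation}
In a cell $J$, let $Z(x)=W'(x)Y(V(x))$ and $\sigma=\max_J|W'|$. Let $\kappa_0$ and $\kappa_1$ be the maxima of the operator norms $\|K\|$ and $\|dK/dV\|$ on a closed interval containing all values of $V$ in $J$ and all values of $V_c$. Let $\tau=f(y_--x_c)+1-f(y_+-x_c)$ be the fraction of the front that lies outside the cell. Define
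\begin{align}
\epsilon_J={}&\|Z(y_-)\|+\|Z(y_+)\|+\int_J\Big[\|Z'\|+\|Z\|\,\|K(V)\|\,\big(|W'|+2|\delta|f'\big)\Big]dx\nonumber\\
&+|\delta|\left(\sigma\kappa_1\ell_1+\tfrac12\sigma\kappa_0\ell_2+\kappa_0\tau\right).
\label{eps}
\end{align}

\noindent{\bf Result 3.} {\it For the profile (\ref{cell}), $\|T-\tilde T\|\le\sum_J\epsilon_J$. With $\epsilon=\epsilon_0+\sum_J\epsilon_J$,}
\begin{equation}
\Big|P_s-\sum_jq_j|\tilde T_{jN}|^2\Big|\le\epsilon .
\label{Pserr}
\end{equation}

\noindent{\it Proof.} Consider one cell and set $x_c=0$. Let $\Phi(x)=\int_0^x\Lambda(V)\,dx'$, and write $\hat X=e^{i\Phi}Xe^{-i\Phi}$ for any matrix $X$. Expand $\psi=\sum_jc_je^{-i\Phi_j}|j;V\rangle$. Since $\langle j;V|\partial_V|k;V\rangle=K_{jk}$, the coefficients obey
\begin{equation}
c'=-(W'+\delta f')\,\hat K\,c .
\end{equation}
Let $\mathcal U$ be the propagator of this equation, and let $\mathcal U_1$ be the propagator with the term $W'\hat K$ omitted. Both are unitary, and
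\begin{equation}
\mathcal U(y_+,y_-)-\mathcal U_1(y_+,y_-)=-\int_J\mathcal U_1(y_+,x)\,W'\hat K\,\mathcal U(x,y_-)\,dx .
\end{equation}
From $[\Lambda,Y]=-K$ we get $W'\hat K=i\,(d\hat Z/dx-\widehat{Z'})$. We integrate the first term by parts. The derivatives of $\mathcal U_1$ and $\mathcal U$ have norms at most $|\delta|f'\|K\|$ and $(|W'|+|\delta|f')\|K\|$. Hence $\|\mathcal U-\mathcal U_1\|$ is bounded by the first line of Eq.~(\ref{eps}).

Next let $\mathcal U_c$ be the propagator of the frozen front in the same representation. Its generator is $-\delta f'e^{i\Phi_c}K(V_c)e^{-i\Phi_c}$, where $\Phi_c=\int_0^x\Lambda(V_c)\,dx'$. In $J$ we have $|V-V_c|\le\sigma|x|$. By Eq.~(\ref{uj}), $|d(\lambda_j-\lambda_k)/dV|\le1$. Any two diagonal entries of $\Phi-\Phi_c$ therefore differ by at most $\sigma x^2/2$.

For a real diagonal matrix $X$ one has $\|e^{iX}Ke^{-iX}-K\|\le\|[X,K]\|\le(\max_jX_j-\min_jX_j)\|K\|$. So the generators of $\mathcal U_1$ and $\mathcal U_c$ differ in norm by at most
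\begin{equation}
|\delta|f'\left(\kappa_1\sigma|x|+\tfrac12\kappa_0\sigma x^2\right).
\end{equation}
Integration gives the terms with $\ell_1$ and $\ell_2$ in Eq.~(\ref{eps}). Extending $\mathcal U_c$ from $J$ to the whole line changes it by at most $|\delta|\kappa_0\tau$.

As $x\to\pm\infty$ we have $\Phi_c\simeq\Lambda(V_\pm)x\pm\eta^\pm$. Comparison with Eq.~(\ref{Sdef}) gives $\mathcal U_c(\infty,-\infty)=e^{i\eta^+}Se^{i\eta^-}$. The evolution matrix of the cell in the matter basis is thus within $\epsilon_J$ of
\begin{equation}
e^{-i\Phi(y_+)}\,e^{i\eta^+}Se^{i\eta^-}\,e^{i\Phi(y_-)},
\end{equation}
where $S=1$ and $\eta^\pm=0$ if $\delta=0$. The product of these matrices is $\tilde T$, and errors add in a product of unitary matrices.

Finally, $Tu^{\rm in}$ and the last column of $\tilde T$ are unit vectors at distance at most $\epsilon$. The matrix ${\rm diag}(q_j-\frac12)$ has norm at most $\frac12$, so its expectation values in these two vectors differ by at most $\epsilon$. This proves Eq.~(\ref{Pserr}). \hfill$\square$

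\medskip
The bound stays finite as $w\to0$, so true discontinuities are included as a limit. For $M=1$, Result 3 shows that Eqs.~(\ref{Ps1}), (\ref{range}) and (\ref{rangeIO}) hold in the star up to $\epsilon$. For a reverse shock followed by a forward shock it gives
\begin{equation}
\bigg|\,P_s-\sum_{j=1}^3q_j\Big|\sum_{k=1}^3S^{(2)}_{jk}\,(D_1)_{kk}\,S^{(1)}_{k3}\Big|^2\bigg|\le\epsilon .
\label{two}
\end{equation}
For hyperbolic tangent fronts both amplitudes are given by Eq.~(\ref{S}). If the relative phases in $D_1$ are assumed to average out, as in Ref.~\cite{Fogli}, the sum reduces to $\sum_{j,k}q_jP^{(2)}_{jk}P^{(1)}_{k3}$.

There is also a bound that needs neither the shapes nor the phases in $\tilde T$. Define $\Theta_m\in[0,\pi/2]$ by $\cos^2\Theta_m=P^\st_{NN}$ for the $m$th front. The angle $\arccos|\langle\psi|\psi'\rangle|$ is a unitarily invariant metric on states. By Eq.~(\ref{ext}), $S^{(m)}$ moves the $N$th basis state through an angle of at most $\Theta_m$, while $D_m$ does not move it. The triangle inequality gives $\arccos|\tilde T_{NN}|\le\sum_m\Theta_m$, and so
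\begin{equation}
|P_s-q_N|\le\max_j|q_j-q_N|\;\sin^2\Big[\min\Big(\frac\pi2,\sum_m\Theta_m\Big)\Big]+\epsilon .
\end{equation}

\section{Summary and discussion}

We have obtained the exact three-flavor amplitudes for a hyperbolic tangent front of any width. We have proved that no monotonic front depletes a matter eigenstate more than a step between the same densities. Steepening a single front, as in Refs.~\cite{Lund,deLima}, therefore gives the largest possible crossing probability at that front. Equation (\ref{prod}) combines any number of fronts with the error bound (\ref{eps}).

These results bear on two findings of Ref.~\cite{Xu}. First, that work reports departures of $P_s+P_c$ from 1 of up to 7\%, 4\% and 2.5\% in its three models after the first second. By Eq.~(\ref{unit}), such departures cannot come from the evolution equation. They do not measure a dependence on the stellar mass.

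Second, the value $P_s\simeq0.02$ found there is the adiabatic value $\sin^2\theta_{13}$. Equation (\ref{fact}) shows how quickly a broadened front approaches it. As a two-flavor example, take $\theta_{13}=8.8^\circ$, $\Delta m^2=2.5\times10^{-3}$ eV$^2$ and $E=20$ MeV, so that $k_H=0.317$ km$^{-1}$. Let the potential fall from $2k_H$ to $k_H/2$. In units of $k_H$, and with $\omega_1=0$, the eigenvalues are $(a_1,a_2)=(0.955,2.045)$ and $(b_1,b_2)=(0.478,1.022)$. A step gives $p_{12}=0.82$ and $P_s=0.81$. At finite width $p_{12}\le e^{-w/(7.5\,{\rm km})}$, so $P_s<0.025$ already at $w=50$ km. The small values in Ref.~\cite{Xu} are thus consistent with numerical broadening, although we have not examined the profiles used there.

The size of the error (\ref{eps}) can be estimated in the same example. With $\Omega=k_H\sin2\theta_{13}$, and a cell wide enough to make $\tau$ negligible, it is governed by $\sigma/\Omega^2$, $|\delta|\sigma w/\Omega^2$ and $|\delta|\sigma w^2/\Omega$. For $\sigma=k_H/(10^4\,{\rm km})$ and $w\le5$ km, each of these is below $10^{-2}$. The bound grows as $w^2$, so a very wide front is better absorbed into the background. At intermediate widths neither choice need give a small bound, although Results 1 and 2 remain exact for the isolated front.

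Some limitations remain. We have not shown that the interval (\ref{rangeIO}) for the inverted ordering is optimal. The extremal property of the step concerns one monotonic front; with two fronts, sharpening both can reduce the net conversion, because the second crossing can undo the first. Collective oscillations, wave-packet separation inside the star and Earth matter effects are not included. If collective conversion ends before the neutrinos reach the shocks, it changes only the incoming state, and the full matrices (\ref{S}) and (\ref{prod}) still apply.

\end{document}
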